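\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ithree}{\mathsf{I3}}
\newcommand{\Itwo}{\mathsf{I2}}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\att}{\rightsquigarrow}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathfrak M}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
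\newcommand{\Case}[2]{\smallskip\noindent{\sc Case #1} (#2).}

\begin{document}

\title{Goodstein Walks Beyond a Rank into Itself}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce a Goodstein process whose base change is read off from the periods of Laver tables. Its termination is a $\Pi^0_2$ statement that follows from the large cardinal axiom $\Itwo$. It does not follow from $\ZFC$ and the rank-into-rank axiom $\Ithree$, provided these are consistent. More precisely, over $\ZFC+\Ithree$, termination is equivalent to the $\Sigma^0_1$-soundness of a hierarchy of iterability axioms above $\Ithree$.
\end{abstract}

\section{Introduction}

The incompleteness theorems apply to the strongest set theories just as they do to Peano arithmetic ($\sf PA$), but combinatorial examples become scarce as the theories get stronger. Goodstein's principle \cite{Goodstein} is unprovable in $\sf PA$ \cite{KP}, and a variant due to Fern\'andez-Duque and Weiermann is unprovable in Kripke--Platek set theory \cite{FW}. Friedman found finite statements that require $n$-subtle cardinals \cite{Friedman98}, and has announced others at the level of $n$-huge cardinals. Above these lie the rank-into-rank axioms \cite{Kanamori}. The weakest, $\Ithree$, asserts that there is a nontrivial elementary $j\colon V_\la\to V_\la$ with $\la$ a limit ordinal. The next, $\Itwo$, asserts that some such $j$ extends to an elementary embedding of $V$ into a transitive class. To our knowledge, no combinatorial statement about natural numbers has been shown to require axioms of this strength.

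The usual place to look for one is the theory of \emph{Laver tables}. The table $A_n$ is the set $\{1,\dots,2^n\}$ with the unique operation satisfying
\[a*1\equiv a+1\pmod{2^n},\qquad a*(b*c)=(a*b)*(a*c).\]
Each row $a*1,a*2,\dots$ is periodic. Laver \cite{Laver} deduced from $\Ithree$ that the period of the first row tends to infinity with $n$. This raised the question of whether rank-into-rank embeddings are ever \emph{necessary} for proving facts about the tables; see \cite{DJ}, \cite[\S3.4]{Dehornoy}, and the exchange \cite{FOM}, where this is doubted. Dougherty and Jech \cite{Dougherty,DJ} showed that Laver's theorem is unprovable in primitive recursive arithmetic. Qi \cite{Qi} raised this to $\sf PA$, which is the best bound recorded in the recent paper \cite{AI}. Qi also describes a computable function whose totality is only known under $\Itwo$. We have not compared that function with the process below.

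We show that a simple statement about periods does need such axioms. In each $A_n$, put $1^{[0]}=1$ and $1^{[k+1]}=1*1^{[k]}$. Let $\up km$ be the largest $n$ such that row $1^{[k]}$ of $A_n$ has period at most $2^m$. Starting from any $m_0$, compute
\[m_{k+1}=\up k m_k-1\]
for as long as $m_k>0$. For instance, the first rows of $A_0,\dots,A_9$ have periods $1,1,2,4,4,8,8,8,8,16$, so $\up0$ sends $0,1,2,3$ to $1,2,4,8$. The next value is far too large to write down \cite{Dougherty}.

The axiom $\Ithree$ proves that every step of this process can be carried out, and $\Itwo$ proves that it always reaches zero (Theorem~\ref{theoTerm}). Our main result is that $\ZFC+\Ithree$, if consistent, does not prove that it always reaches zero. We also determine the exact strength of termination over this theory (Theorem~\ref{theoMain}).

One step, Proposition~\ref{propMax}, follows the \emph{Goodstein walks} of Fern\'andez-Duque and Weiermann \cite{FWwalk,FW}. Their insight is that if no way of writing a number gives a larger base change than the canonical one, then the canonical process is the longest. Its termination then transfers to walks in which notations are chosen freely. We apply this transfer to hereditary notations that record a search for a model of set theory. Since the Goodstein process ends, the search must succeed.

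We borrow several other ideas. Embeddings that move three critical points in a prescribed way are the basic tool of \cite{Dougherty,Qi}. Our search is a backtracking debate in the style of Coquand \cite{Coquand}. Extracting large cardinals from symmetric solutions of a recursion is Friedman's strategy \cite{Friedman98}, and the recovery of extensionality follows \cite{Friedman73}. The derivation of set existence from elementarity goes back to Reinhardt \cite{Reinhardt}, and Lemma~\ref{lemCode} is an argument of Solovay \cite{Solovay}.

\section{General outline}

An $\Ithree$ embedding $j$ generates an algebra of embeddings whose critical points form a sequence $\gamma_0<\gamma_1<\cdots$. We review this algebra in Section~\ref{secAlg}. If $m$ is identified with $\gamma_m$, then $\up k$ becomes the $k$-th iterate of $j$. It fixes everything below a certain `base' and sends that base to the next one. Section~\ref{secGood} deduces that the process terminates and that it dominates all walks.

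For the lower bound we build a model of set theory out of finite expressions involving ordinals. Section~\ref{secBC} introduces these expressions and their base changes. In Section~\ref{secClaims}, statements about them are organized into \emph{claims}, each of which should be true exactly when no true claim \emph{attacks} it. We want truth to be preserved by certain embeddings. By compactness, it is enough to meet finitely many such demands at a time.

Section~\ref{secWalk} is the core of the paper. We accept claims provisionally, and store with each one the position to which we must return if it is refuted. The stored positions serve as the digits of a hereditary notation. Each step of the search consists of a base change followed by a drop in value, so an endless search would be an infinite walk.

Section~\ref{secModel} turns the outcome into a model of $\ZFC$ with a rank-into-rank embedding. The growth of the base is essential here: each base change supplies one more term of that embedding's critical sequence. Independence follows in Section~\ref{secInd}.

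\section{The algebra of an embedding}\label{secAlg}

Until Section~\ref{secInd} we work in $\ZFC+\Ithree$ and fix $j\colon V_\la\to V_\la$. Let $\ka_0=\crit j$ be its critical point and let $\ka_{n+1}=j(\ka_n)$. By Kunen's theorem, $\la=\sup_n\ka_n$.

For elementary $e,f\colon V_\la\to V_\la$, the map $e\cdot f=\bigcup_{\alpha<\la}e(f\res V_\alpha)$ is again elementary. This operation is left distributive, and
\begin{equation}\label{eqApp}
(e\cdot f)(e(x))=e(f(x)),\qquad \crit(e\cdot f)=e(\crit f)\quad(f\ne{\rm id}).
\end{equation}
Let $P$ be the closure of $\{j,{\rm id}\}$ under $\cdot$ and $\circ$, and let $\Gamma$ be the set of critical points of members of $P$. The elements of $\Gamma$ are inaccessible, and by \eqref{eqApp} each $e\in P$ maps $\Gamma$ into itself. Proofs of these facts and of the next theorem can be found in \cite{Laver,Dehornoy}.

\begin{theorem}[Laver, Steel]\label{theoLaver}
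The set $\Gamma$ has order type $\omega$. Let $(\gamma_n)_{n<\omega}$ enumerate it in increasing order. For each term $t$ in one variable and one binary operation, $\crit t(j)\ge\gamma_n$ if and only if $t(1)=2^n$ in $A_n$.
\end{theorem}

Put $j_0=j$ and $j_{k+1}=j\cdot j_k$. Then $\crit j_k=\ka_k$ and $j_k(\ka_l)=\ka_{l+1}$ for $l\ge k$. For $i\le k$, distributivity gives $j_i\cdot j_k=j_{k+1}$, and hence $j_i\circ j_k=j_{k+1}\circ j_i$. Write $j_{m,l}=j_{l-1}\circ\dots\circ j_m$. This map is the identity below $\ka_m$, sends $\ka_{m+i}$ to $\ka_{l+i}$, and satisfies
\begin{equation}\label{eqComp}
j_k\circ j_{m,l}=j_{m,l+1}\qquad(m\le k\le l).
\end{equation}

\begin{lemma}[cf.\ \cite{Dougherty}]\label{lemLink}
For $n<m$ there is $w_{n,m}\in P$ with critical point $\ka_n$ that sends $\ka_n$ to $\ka_m$ and $\ka_m$ to $\ka_{m+1}$.
\end{lemma}

\begin{proof}
Take $w_{n,n+1}=j_n$ and $w_{n,m+1}=j_m\cdot w_{n,m}$, and apply \eqref{eqApp}.
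\end{proof}

For $f\in P$ and $\gamma\in\Gamma$, define the \emph{code}
\[\cd(f,\gamma)=\langle\gamma,f(\gamma),\sup f[\gamma]\rangle.\]
For $g\in P$ we have $g(\cd(f,\gamma))=\cd(g\cdot f,g(\gamma))$. If $g$ fixes all ordinals $\le\gamma$, then $g(f\res\gamma)=(g\circ f)\res\gamma$, so this also equals $\cd(g\circ f,\gamma)$.

\begin{lemma}\label{lemCode}
If $\cd(f,\gamma)=\cd(f',\gamma)$, then $f\res\gamma=f'\res\gamma$.
\end{lemma}

\begin{proof}
Let $W_0$ well-order $V_{\ka_0}$, let $W_{n+1}=j(W_n)$, and let $W=\bigcup_nW_n$. Then $W\cap V_{\ka_n}=W_n$ well-orders $V_{\ka_n}$. Every $e\in P$ satisfies $e(W\cap V_\alpha)=W\cap V_{e(\alpha)}$ for $\alpha<\la$. Indeed, this holds for $j$, passes to compositions, and passes to applications by elementarity.

Let $\vec S=(S_\alpha)_{\alpha<\gamma}$ be the $W$-least partition of $\{\delta<\gamma:\operatorname{cf}\delta=\omega\}$ into $\gamma$ stationary sets. Since $f(\gamma)=f'(\gamma)$, both embeddings send $\vec S$ to the same partition $\vec T$. Since $\sup f[\gamma]=\sup f'[\gamma]$, there is a club of $\delta<\gamma$ with $\sup f[\delta]=\sup f'[\delta]$. Given $\alpha<\gamma$, choose such a $\delta$ in $S_\alpha$. Embeddings are continuous at cofinality $\omega$, so $f(\delta)=f'(\delta)$. This ordinal lies in $T_{f(\alpha)}\cap T_{f'(\alpha)}$, whence $f(\alpha)=f'(\alpha)$.
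\end{proof}

\section{The Goodstein process}\label{secGood}

We recall some elementary facts from \cite[\S3]{DJ}. The period of a row $a$ of $A_n$ is a power of two dividing $2^n$, and it divides $b$ exactly when $a*b=2^n$. Reduction modulo $2^n$ is a homomorphism from $A_{n+1}$ onto $A_n$. Hence the period of $1^{[k]}$ is nondecreasing in $n$, and the relation $\up km=n$ is decidable.

\begin{definition}
Set $G_0m=m$, and $G_{k+1}m=\up kG_km-1$ whenever $G_km>0$. The \emph{Laver--Goodstein principle} $\LG$ is the $\Pi^0_2$ statement that for each $m$ there is $k$ such that $G_km$ is defined and equal to $0$.
\end{definition}

\begin{lemma}\label{lemUp}
For all $k$ and $m$, $\up km$ is defined and $j_k(\gamma_m)=\gamma_{\up km}$.
\end{lemma}

\begin{proof}
Let $t$ be the term $(\cdots((x\cdot x)\cdot x)\cdots)\cdot x$ with $2^m$ occurrences of $x$. In $A_n$ we have $t(1)\equiv2^m\pmod{2^n}$, so $\crit t(j)=\gamma_m$ by Theorem~\ref{theoLaver}. By the same theorem, $j_k(\gamma_m)=\crit(j_k\cdot t(j))$ is at least $\gamma_n$ if and only if $1^{[k]}*t(1)=2^n$ in $A_n$. This says that the period of $1^{[k]}$ is at most $2^m$.
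\end{proof}

Call a sequence of positive integers $m_0,m_1,\dots$ a \emph{walk} if $m_{k+1}<\up km_k$ throughout. As in \cite{FW}, the canonical process is the longest.

\begin{proposition}\label{propMax}
Every walk satisfies $m_k\le G_km_0$. Hence $\LG$ holds if and only if all walks are finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemUp}, $\up k$ is increasing. If $0<m_k\le G_km_0$, then
\[m_{k+1}\le\up km_k-1\le\up kG_km_0-1=G_{k+1}m_0.\]
For the remaining implication, a Goodstein sequence that never reaches zero is itself an infinite walk.
\end{proof}

Termination comes from changing the base all the way to $\omega$, that is, from passing to the direct limit of the maps $j_k$. The proof is the standard iterability argument.

\begin{theorem}\label{theoTerm}
$\ZFC+\Itwo$ proves $\LG$.
\end{theorem}

\begin{proof}
Choose $j$ with an elementary extension $i\colon V\to M$. By Lemma~\ref{lemUp}, an infinite walk yields ordinals $\alpha_k<\la$ with $\alpha_{k+1}<j_k(\alpha_k)$ for all $k$. Take such a sequence of ordinals with $\alpha_0$ least. We have $i(j_k)=j\cdot j_k=j_{k+1}$. So in $M$, the ordinal $j(\alpha_0)$ is the least first term of an infinite sequence with $\beta_{k+1}<j_{k+1}(\beta_k)$. The tree of finite sequences of this kind that begin with $\alpha_1$ belongs to $M$. It has an infinite branch in $V$, and hence in $M$. Thus $j(\alpha_0)\le\alpha_1$, a contradiction.
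\end{proof}

A single starting value needs less than this.

\begin{definition}
For $r\ge1$, the axiom $\Ithree_r$ states that there is an $\Ithree$ embedding for which the direct limit of the linear orders
\[\ka_r\xrightarrow{j_0}\ka_{r+1}\xrightarrow{j_1}\ka_{r+2}\xrightarrow{j_2}\cdots\]
is well-founded. We write $\Ithree_{<\omega}$ for the scheme consisting of all the $\Ithree_r$.
\end{definition}

Axioms of this kind are studied, with different notation, in \cite{AD,ABGL}.

\begin{lemma}\label{lemLocal}
$\Ithree_{m+1}$ implies that the process starting on $m$ terminates.
\end{lemma}

\begin{proof}
Use an embedding that witnesses $\Ithree_{m+1}$. As $\gamma_m<\ka_{m+1}$, the ordinals $\gamma_{G_km}$ have strictly decreasing images in the direct limit.
\end{proof}

\section{Objects and base change}\label{secBC}

Fix $r\ge1$ until the end of Section~\ref{secModel}. Let $\mathcal L$ be the language with relation symbols $\eps$, $=$, $<$, $\rm Pair$, $\rm Ht$, $\rm Num$, $\rm Succ$, $\rm Add$, $\rm Mul$, $\rm Gr$ and $\rm Seq$. We take its formulas to be built from negated atomic formulas by the single operation $\forall y\,\neg(\psi\vee\chi)$. Over nonempty structures this loses nothing. The \emph{depth} of a formula counts nested uses of this operation. Each formula carries a list of variables containing its free ones, and the lists of $\psi$ and $\chi$ have $y$ appended.

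An \emph{object} is an ordinal below $\la$, a formula of $\mathcal L$, or a finite tuple of objects. These three kinds are regarded as disjoint. Ordinals used as objects are called \emph{marks}, and finite marks are \emph{numerals}. The \emph{height} $\|x\|$ is the largest mark occurring in $x$, or $0$ if there is none. A member of $P$ acts on objects by acting on their marks.

\begin{definition}
A \emph{stage} is an integer $k\ge1$. At stage $k$ we write $b=k+r+1$, and we let $\Ob_k$ be the set of objects all of whose numerals are less than $k$. A \emph{lift} is any $u\in P$ with $u(\ka_0)>\ka_b$. There are two kinds of \emph{base change} $\sigma$ at stage $k$. Each leads to a stage $k'$ and sends a lift $u$ to a lift $u^\sigma$.
\begin{enumerate}
\item A \emph{local} base change is any $\sigma\in P$ that fixes all ordinals $\le\ka_b$. Here $k'=k$ and $u^\sigma=\sigma\circ u$.
\item The \emph{global} base change is $\sigma=j_k$. Here $k'=k+1$ and $u^\sigma=j_k\cdot u$.
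\end{enumerate}
\end{definition}

In the second case $u^\sigma$ is a lift because $u^\sigma(\ka_0)=j_k(u(\ka_0))>\ka_{b+1}$. If $z^{k+1}=j_k(z^k)$, then \eqref{eqApp} shows that both kinds of base change satisfy
\begin{equation}\label{eqCoh}
\sigma(u(z^k))=u^\sigma(z^{k'}).
\end{equation}
By the remarks before Lemma~\ref{lemCode}, both also satisfy
\begin{equation}\label{eqV}
\sigma(\cd(u,\ka_{k+r+1}))=\cd(u^\sigma,\ka_{k'+r+1}).
\end{equation}

Suppose that a relation $R_k$ on $\Ob_k$ is given for each $k$. It is \emph{persistent} if $R_k(\vec x)$ implies $R_{k'}(\sigma\vec x)$ for every base change $\sigma$. The converse is not required. We usually omit the stage from the notation.

\begin{definition}
A \emph{point} is a pair of marks $\alpha=\langle\alpha^-,\alpha^+\rangle$ with $\alpha^-<\alpha^+$. We write $\alpha\prec\beta$ if $\alpha^+<\beta^-$ and there is a local base change $w$ with
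\[\crit w=\alpha^-,\qquad w(\alpha^-)=\beta^-,\qquad w(\beta^-)\le\beta^+.\]
For a lift $u$, put $\ka^u_n=u(\ka_n)$ and $p^u_n=\langle\ka^u_n,\ka^u_{n+1}\rangle$.
\end{definition}

Thus $\beta^+$ bounds the result of changing the base from $\alpha^-$ to $\beta^-$ in anything below $\beta^-$.

\begin{lemma}\label{lemPrec}
The relation $\prec$ is persistent and transitive, and $p^u_n\prec p^u_m$ whenever $n+2\le m$.
\end{lemma}

\begin{proof}
If $w$ witnesses $\alpha\prec\beta$, then $\sigma\cdot w$ witnesses $\sigma\alpha\prec\sigma\beta$. Suppose also that $w'$ witnesses $\beta\prec\delta$. Then $w'\cdot w$ has critical point $\alpha^-$ and sends it to $w'(\beta^-)=\delta^-$. It sends $\delta^-$ to
\[w'(w(\beta^-))\le w'(\beta^+)<w'(\delta^-)\le\delta^+,\]
so $\alpha\prec\delta$. The last claim is witnessed by $u\cdot w_{n,m}$.
\end{proof}

For $n=m+r+1<k$, put
\[z^k_n=\big\langle\cd(j,\ka_m),\ \cd(j_m,\ka_{m+r}),\ \cd(j_{m,k},\ka_{m+r})\big\rangle,\]
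and put $z^k_n=0$ for $n\le r$. Then $\|z_n^k\|<\ka_b$. Moreover $j_k(z^k_n)=z^{k+1}_n$, since $j_k$ fixes the first two entries and \eqref{eqComp} applies to the third.

We interpret the symbols of $\mathcal L$ other than $\eps$ on $\Ob_k$ as follows.
\begin{itemize}
\item $=$ is equality and $<$ is the order on marks. ${\rm Pair}(x,y,z)$ means $z=\langle x,y\rangle$, and ${\rm Ht}(x,\xi)$ means $\|x\|=\xi$.
\item $\rm Num$ is the set of numerals, and $\rm Add$ and $\rm Mul$ are the graphs of their sum and product. ${\rm Succ}(x,y)$ means that $y=x+1$ if $x$ is a numeral, and that $y=0$ otherwise.
\item ${\rm Gr}(z,x,y)$ means that $z=\cd(f,\gamma)$, $\|x\|<\gamma$ and $y=f(x)$ for some $f\in P$ and $\gamma\in\Gamma$.
\item ${\rm Seq}(v,n,z)$ means that $n$ is a numeral, and that $v=\cd(u,\ka_b)$ and $z=u(z^k_n)$ for some lift $u$.
\end{itemize}
All of these are persistent; for $\rm Gr$ use \eqref{eqApp}, and for $\rm Seq$ use \eqref{eqCoh} and \eqref{eqV}. By Lemma~\ref{lemCode}, the last argument of $\rm Gr$ or $\rm Seq$ is determined by the other two.

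\begin{definition}
An \emph{operation} assigns to each stage $k$ and lift $u$ a function $F^{k,u}$ on $\Ob_k$, of a fixed finite arity, such that
\begin{enumerate}
\item $\sigma(F^{k,u}(\vec x))=F^{k',u^\sigma}(\sigma\vec x)$ for every base change $\sigma$, and
\item $\|F^{k,u}(\vec x)\|\le\max\{\|\vec x\|,\ka^u_{k+d}\}$ for a constant $d$, the \emph{bound} of $F$.
\end{enumerate}
\end{definition}

We will use the following operations, with default value $0$ on unsuitable arguments.
\begin{itemize}
\item The constant $0$, a constant for each formula, tuple formation, projections, and height.
\item The constants $c_l=p^u_{b+1+l}$ for $l<\omega$, and $v=\cd(u,\ka_b)$.
\item The functions $\ka(n)=\ka^u_n$ and $z(n)=u(z^k_n)$ on numerals.
\end{itemize}
The last two items commute with base change by \eqref{eqCoh} and \eqref{eqV}.

We also need \emph{moves}. A move is determined by a rule that assigns an embedding $h$ to each stage $k$ and numeral $n<k$. The rule is either $h=j$, or, for fixed $d,e<\omega$,
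\[h=j_{n-d,k+e}\quad\text{if }n\ge d,\qquad h={\rm id}\quad\text{otherwise}.\]
The move is the function given by $F(n,x)=(u\cdot h)(x)$ if $n$ is a numeral and $\|x\|<\ka^u_n$, and by $F(n,x)=x$ otherwise. We also let $F^-(n,\eta)$ be the least $\xi<\ka^u_n$ with $(u\cdot h)(\xi)\ge\eta$, or $0$ if there is none.

Both $F$ and $F^-$ are operations. To see this, note that $j_k(h\res\ka_n)=(j_k\circ h)\res\ka_n$. This is the restriction to $\ka_n$ of the embedding assigned at stage $k+1$, by $\ka_{n+1}\le\ka_k$ if $h$ is $j$ or ${\rm id}$, and by \eqref{eqComp} otherwise. So \eqref{eqCoh} applies to $u(h\res\ka_n)$, from which $F$ and $F^-$ are defined. Neither creates new numerals. Both are bounded, because $h(\ka_n)\le\ka_{k+d+e}$, where we take $d=e=0$ for the first rule. We regard $d+e$ as their bound. Observe that $u\cdot h$ is always a local base change.

\section{Claims and programs}\label{secClaims}

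Consider triples
\begin{equation}\label{eqClaim}
\big\langle\varphi,\langle x_1,\dots,x_n\rangle,\langle\beta_0,\dots,\beta_d\rangle\big\rangle
\end{equation}
in which $\varphi$ is a formula of depth $d$ and the $\beta_i$ are points. We call $\beta_d$ the \emph{top} of the triple. If $\varphi$ has $n+1$ variables, the triple is a \emph{name}. For a name $a$, let $a[x]$ be obtained by appending $x$ to $x_1,\dots,x_n$. For any other object $a$, let $a[x]=0$. This is an operation.

For a point $\alpha$, write $x\lhd\alpha$ if $\|x\|<\alpha^-$ and, in case $x$ is a name, $\tp(x)\prec\alpha$. Clearly $x\lhd\alpha\prec\beta$ implies $x\lhd\beta$.

\begin{definition}
The triple \eqref{eqClaim} is a \emph{claim} if $\varphi$ has $n$ variables, each $x_i\lhd\beta_0$, and $\beta_0\prec\dots\prec\beta_d$. We write ${\rm In}(x,a)$ if either $a$ is a name and $a[x]$ is a claim, or $x<a$ are numerals.

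An object $q'$ \emph{attacks} $q$, written $q'\att q$, if $q$ is a claim as in \eqref{eqClaim} and one of the following holds.
\begin{enumerate}
\item $\varphi$ negates an atomic formula not involving $\eps$, that atomic formula is true of $\vec x$, and $q'=0$.
\item $\varphi$ says of $\vec x$ that $\neg(x_i\eps x_l)$, we have ${\rm In}(x_i,x_l)$, and $q'=x_l[x_i]$.
\item $\varphi=\forall y\,\neg(\psi_0\vee\psi_1)$, and $q'=\langle\psi_i,\langle\vec x,y\rangle,\langle\beta_0,\dots,\beta_{d_i}\rangle\rangle$ for some $i<2$ and $y\lhd\beta_0$, where $d_i$ is the depth of $\psi_i$.
\end{enumerate}
\end{definition}

The claim \eqref{eqClaim} is meant to say that $\varphi(\vec x)$ holds among the objects $\lhd\beta_0$. The remaining points are there to make the next lemma true.

\begin{lemma}\label{lemAttack}
The relations $\lhd$, $\rm In$ and $\att$ are persistent. If $q'\att q$, then $\|q'\|<\tp(q)^-$.
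\end{lemma}

\begin{proof}
Base changes preserve and reflect the shape of an object and the order of its marks. All other conditions in the definitions are positive uses of persistent relations. For the second assertion, in the first two clauses $\|q'\|\le\|\vec x\|<\beta_0^-$. In the third, $\|q'\|\le\beta_{d-1}^+<\beta_d^-$.
\end{proof}

\begin{definition}
A \emph{program} is a list of $N$ instructions. The $i$-th has one of the forms below, where $t$ is a term built by operations from $y_1,\dots,y_{i-1}$. Each instruction imposes a condition on $y_i$.
\begin{enumerate}
\item {\sf ask} $t$: either $y_i=t$ or $y_i\att t$.
\item {\sf next} $t$: ${\rm Succ}(t,y_i)$.
\item {\sf move} $(F,t,l)$, where $F$ is a move and $l<i$: $y_i=F(t,y_l)$.
\end{enumerate}
A \emph{run} for a stage $k$ and lift $u$ is a sequence $y_1,\dots,y_i\in\Ob_k$ meeting the first $i$ conditions. It is \emph{complete} if $i=N$. A \emph{conflict} is a pair $l,l'$ with $y_{l'}\att y_l$ and $\tp(y_l)\prec c_N$.
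\end{definition}

A base change $\sigma$ sends runs for $(k,u)$ to runs for $(k',u^\sigma)$.

\section{Notations and walks}\label{secWalk}

Fix a program of length $N$. Choose $M\ge N+r+4$ greater than the bound of every operation that it uses, and put $L=M+2N+1$. By induction and Lemma~\ref{lemAttack}, the entries of a run for $(k,u)$ have height below $\ka^u_{k+M}$, and so do the values of the program's terms on that run.

\begin{definition}\label{defNot}
We define \emph{notations} at stage $k$ recursively. They are finite expressions $S=(u;S_1,\dots,S_i)$, where $u$ is a lift and $0\le i\le N$. We call the $S_l$ the \emph{digits} of $S$, and set
\[\base(S)=\ka^u_{k+M},\qquad|S|=\ka^u_{k+L-2i},\qquad|S|^-=\ka^u_{k+L-2i-2}.\]
The requirements are that
\begin{enumerate}
\item each digit is an open notation at stage $k$,
\item the labels $\lab(S_1),\dots,\lab(S_i)$ form a run for $(k,u)$, and
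\item $|S_l|^-<\base(S)$ for each $l$.
\end{enumerate}
Here a notation $S$ is \emph{open} if $i<N$ and instruction $i+1$ is {\sf ask} $t$ or {\sf next} $t$. Evaluate $t$ on the run of $S$. The \emph{label} $\lab(S)$ is $t$ in the first case. In the second, it is $t+1$ if $t$ is a numeral and $0$ otherwise.
\end{definition}

We regard $S$ as a way of writing the number $m$ for which $|S|=\gamma_m$. The third requirement is the familiar one that digits be smaller than the base. Write $S^\frown T$ for the result of appending the digit $T$ to $S$, so that $|S^\frown T|=|S|^-$. For a base change $\sigma$, put
\[\sigma S=(u^\sigma;\sigma S_1,\dots,\sigma S_i).\]

\begin{lemma}\label{lemPreserve}
If $S$ is a notation at stage $k$, then $\sigma S$ is a notation at stage $k'$, and $\sigma$ commutes with $\base$, $\lab$, $|\cdot|$ and $|\cdot|^-$. In particular, if $|S|=\gamma_m$, then $|j_kS|=\gamma_{\up km}$.
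\end{lemma}

\begin{proof}
By induction on $S$. The three ordinals are handled by \eqref{eqCoh}. Labels are handled by the definition of an operation, and $\sigma$ preserves runs and inequalities. The last sentence follows from Lemma~\ref{lemUp}.
\end{proof}

So no notation has a larger global base change than the canonical one, and Proposition~\ref{propMax} will apply however we choose to write our numbers.

\begin{lemma}\label{lemStep}
Suppose that every complete run of the program has a conflict. Let $S$ be a notation at stage $k\ge2$ obtained by global base change. Then there is a notation $S'$ at stage $k$ with $|S'|<|S|$.
\end{lemma}

\begin{proof}
Write $S=(u;S_1,\dots,S_i)$ and $y_l=\lab(S_l)$. If $i<N$, put $s=k+L-2i-1$, so that $s\ge k+M+2$. For $n<s$, the map $g=u\cdot w_{n,s}$ is a local base change with critical point $\ka^u_n$, and
\begin{equation}\label{eqDrop}
|S|^-<\ka^u_s=g(\ka^u_n),\qquad |gS|^-=g(\ka^u_{s-1})<g(\ka^u_s)=|S|.
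\end{equation}

\Case1{$S$ is open} Take $n=k+M$ and $S'=(gS)^\frown S$. Since $S$ comes from stage $k-1$, the numerals in the value of its next term are below $k-1$. Hence $\lab(S)\in\Ob_k$. As $\|\lab(S)\|<\base(S)=\crit g$, we have $\lab(gS)=\lab(S)$. So $\lab(S)$ meets the next instruction of $gS$. By \eqref{eqDrop}, $|S|^-<\base(gS)$ and $|S'|<|S|$.

\Case2{the next instruction is {\sf move} $(F,t,l)$} Let $n$ be the value of $t$. If $n$ is not a numeral, or if $\|y_l\|\ge\ka^u_n$, then $F(n,y_l)=y_l$ and we take $S'=S^\frown S_l$.

Otherwise $F(n,y_l)=f(y_l)$ for a local base change $f$ with $f(\ka^u_n)\le\base(S)$. Let $g=u\cdot w_{n,s}$, which fixes $y_l$. Then $g\cdot f$ is a local base change, and we set
\[S'=(gS)^\frown\big((g\cdot f)S_l\big).\]
The label of the new digit is $(g\cdot f)(g(y_l))=g(F(n,y_l))$, which is what the next instruction of $gS$ requires. Since $|S_l|^-<\base(S)<g(\ka^u_n)$, we have
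\[|(g\cdot f)S_l|^-<(g\cdot f)(g(\ka^u_n))=g(f(\ka^u_n))\le\base(gS).\]
Thus $S'$ is a notation, and $|S'|<|S|$ by \eqref{eqDrop}.

\Case3{$i=N$} There is a conflict $y_{l'}\att y_l$. Put $\rho=\tp(y_l)$. By the choice of $M$ and Lemma~\ref{lemPrec}, $\rho\prec c_N\prec p^u_{k+M}=\langle\base(S),|S|\rangle$. So there is a local base change $g$ with
\[\crit g=\rho^-,\qquad g(\rho^-)=\base(S),\qquad g(\base(S))\le|S|.\]
We return to the position where $y_l$ was accepted, and set
\[S'=(gS_l)^\frown S_{l'}.\]
The next instruction of $S_l$ is an {\sf ask}, because numerals are never attacked. By Lemma~\ref{lemAttack}, $g$ fixes $y_{l'}$, and so $y_{l'}\att g(y_l)=\lab(gS_l)$. Thus $y_{l'}$ meets this instruction. Since $\rho^-\le\|y_l\|<\base(S_l)$, we have
\[|S_{l'}|^-<\base(S)=g(\rho^-)<\base(gS_l).\]
So $S'$ is a notation. Finally, $|S'|=g(|S_l|^-)<g(\base(S))\le|S|$.
\end{proof}

\begin{theorem}\label{theoRun}
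If $\LG$ holds, then every program has a complete run without conflicts, for some stage and lift.
\end{theorem}

\begin{proof}
Suppose that some program has none. Let $S^1$ be the notation at stage $1$ with no digits and lift $j_{0,r+3}$. By Lemmas~\ref{lemPreserve} and~\ref{lemStep}, there are notations $S^k$ at every stage with $|S^{k+1}|<|j_kS^k|$. Write $|S^k|=\gamma_{m_k}$. Then $0<m_{k+1}<\up km_k$ for $k\ge1$. Put $m_0=m_1$. Since $j$ moves $|S^1|$, we also have $0<m_1<\up0m_0$. This is an infinite walk, contrary to Proposition~\ref{propMax}.
\end{proof}

\section{A model of set theory}\label{secModel}

Assume $\LG$ throughout this section. Consider the language with a function symbol for each operation and a relation symbol for each relation defined above. Each pair $(k,u)$ makes $\Ob_k$ a structure for this language.

\begin{proposition}\label{propM}
There are a structure $\MM$ and a set $K\subseteq\MM$ with the following properties.
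\begin{itemize}
\item[\rm(M1)] $\MM$ satisfies every universal sentence that holds for all $(k,u)$. It also satisfies $\forall x\,\exists y\,{\rm Succ}(x,y)$.
\item[\rm(M2)] Every element is in $K$ or is attacked by a member of $K$.
\item[\rm(M3)] If $q\in K$ and $\tp(q)\prec c_l$ for some $l<\omega$, then no member of $K$ attacks $q$.
\item[\rm(M4)] If $q\in K$ and $F$ is a move, then $F(n,q)\in K$ for all $n$.
\end{itemize}
\end{proposition}

\begin{proof}
In $\omega$ rounds, add a new constant for each instruction that can be written using earlier constants. Let $T$ consist of the universal sentences in (M1), the condition that each instruction imposes on its constant, and the sentences $\neg(y'\att y\wedge\tp(y)\prec c_l)$ for all new constants $y,y'$ and all $l$.

A finite part of $T$ depends on finitely many instructions, which can be arranged into a program. Pad this program so that its length is at least $l+2$ for each $l$ occurring in a sentence of the last kind. By Theorem~\ref{theoRun} and transitivity of $\prec$, the finite part has a model. By compactness, so does $T$. Let $\MM$ be the substructure consisting of the values of closed terms, and let $K$ be the set of values of the new constants.
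\end{proof}

From now on, objects, marks and numerals are those of $\MM$. Numerals may be nonstandard. We use (M1) freely to transfer quantifier-free facts from Sections~\ref{secBC} and~\ref{secClaims}. For a numeral $n$, put $a_n=\langle\ka(n),\ka(n+1)\rangle$. Then $a_n\prec a_{n+2}\prec c_0$ and $c_l\prec c_{l+2}$. Define
\[x\eps a\iff{\rm In}(x,a)\text{ and }a[x]\in K,\]
and consider the $\mathcal L$-structures
\[O_n=\{x:x\lhd a_n\},\qquad O=\{x:x\lhd c_0\}.\]
These are $\eps$-transitive, closed under pairs, and contain all numerals, and $O_n\subseteq O$. By (M2) we have $0\in K$. So the $\eps$-members of a numeral are exactly the smaller numerals.

\begin{lemma}\label{lemTruth}
Let $\varphi$ have depth $d$. For $\vec x\in O_n$,
\[O_n\models\varphi(\vec x)\iff\big\langle\varphi,\langle\vec x\rangle,\langle a_n,a_{n+2},\dots,a_{n+2d}\rangle\big\rangle\in K.\]
The same holds for $O$ with the points $c_0,c_2,\dots,c_{2d}$.
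\end{lemma}

\begin{proof}
By (M2) and (M3), such a claim is in $K$ exactly when none of its attackers is. By (M1), its attackers are those listed in the definition of $\att$; in the third clause, $y$ is recovered from $q'$ by projections. For negated atomic formulas the lemma now follows from $0\in K$ and the definition of $\eps$. The third clause gives the inductive step.
\end{proof}

Let $J$ be the map given by the move with rule $h=j$. That is, $Jx=F(n,x)$ for any numeral $n$ with $\|x\|<\ka(n)$. Similarly, for a numeral $m$ and $e<\omega$, let $\Pi^e_mx=F(m+d,x)$, where $d<\omega$ is such that $\|x\|<\ka(m+d)$ and $F$ is the move with parameters $d,e$. By (M1), these values do not depend on $n$ or $d$. Write $\Pi_m=\Pi^0_m$.

\begin{lemma}\label{lemElem}
For all numerals $n$ and $m$, the structure $O_n$ is an elementary substructure of $O$, and the maps $J\colon O_n\to O_{n+1}$ and $\Pi_m\colon O_{m+r+2}\to O$ are elementary. Moreover, $J$ fixes all objects of height below $\ka(0)$.
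\end{lemma}

\begin{proof}
Suppose that $\|q\|<\ka(n')$, and that $q$ and $F(n',q)$ are both claims as in Lemma~\ref{lemTruth}. If $q\in K$, then $F(n',q)\in K$ by (M4). If $q\notin K$, then some $q'\in K$ attacks $q$. By (M4) and Lemma~\ref{lemAttack}, $F(n',q')$ is in $K$ and attacks $F(n',q)$. So $F(n',q)\notin K$.

Now $J$ sends $a_{n+2i}$ to $a_{n+1+2i}$, and $\Pi_m$ sends $a_{m+r+2+2i}$ to $c_{2i}$. The map $\Pi^{r+2}_n$ sends $a_{n+2i}$ to $c_{2i}$ and fixes $O_n$ pointwise. All three preserve $\lhd$ and commute with tuple formation. Elementarity therefore follows from Lemma~\ref{lemTruth}. The last assertion holds by (M1).
\end{proof}

By Lemma~\ref{lemTruth}, each subset of $O_n$ definable over $O_n$ is the $\eps$-extension of a name in $O$. Let $U_n$ be the name obtained in this way from a fixed valid formula of depth $1$. Then $U_n$ has extension $O_n$, we have $U_n\in O_{n+4}$, and $JU_n=U_{n+1}$.

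\begin{lemma}\label{lemAxioms}
With $\eps$ as membership, the following hold in $O$.
\begin{enumerate}
\item Separation and Collection hold for all formulas of $\mathcal L$.
\item Any two objects belong to a transitive object that is closed under pairs and contains all numerals.
\item For each $a$ there is $p$ such that every $x\subseteq a$ has the same members as some member of $p$.
\item For each mark $\xi$, some object contains every $x$ with $\|x\|\le\xi$.
\end{enumerate}
Moreover, $O_n=\{x\in O:\|x\|<\ka(n)\}$.
\end{lemma}

\begin{proof}
Since $O_0$ is elementary in $O$, we may assume that the parameters lie in $O_0$. Separation then follows from the preceding remark, and $U_0$ witnesses both Collection and the second item.

We show that $U_0$ also witnesses the last two items. As $U_0\in O_4$ and $O_4$ is elementary in $O$, it suffices to treat $x\in O_4$. Suppose that $x\subseteq a$. Then $J^4x\subseteq J^4a=a$. Since $J^4$ fixes the members of $a$, the objects $x$ and $J^4x$ have the same members. So some member of $U_4=J^4U_0$, namely $x$, has the same members as $J^4x$. By elementarity, some member of $U_0$ has the same members as $x$. Next suppose that $\|x\|\le\xi$. Then $J^4x=x\eps J^4U_0$, so $x\eps U_0$.

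Finally, let $x\in O$ with $\xi=\|x\|<\ka(n)$. Then $\xi\in O_n$, so a witness to the fourth item lies in $O_n$. By transitivity, $x\in O_n$.
\end{proof}

We now pass to an extensional structure. A relation $B$ on $O$ is a \emph{bisimulation} if, whenever $xBy$, each member of $x$ is $B$-related to a member of $y$, and conversely. Write $x\approx y$ if $x$ and $y$ are related by a bisimulation whose pairs form the extension of an object of $O$. Then $\approx$ is a definable bisimulation. By the first two items of Lemma~\ref{lemAxioms}, it contains every definable bisimulation. Apply this to equality, to the converse of $\approx$, to ${\approx}\circ{\approx}$, and to the relation of having the same members up to $\approx$. We find that $\approx$ is an equivalence relation and coincides with the last of these.

Put $[x]\in[y]$ if $x\approx x'\eps y$ for some $x'$. The quotient $O/{\approx}$ is then extensional. By Lemma~\ref{lemAxioms} it satisfies Pairing and Union, as well as Separation and Collection for all relations definable in $O$. It satisfies Power Set because any $[x]\subseteq[a]$ is represented by $\{y\eps a:[y]\in[x]\}$. The numerals represent an inductive set, so Infinity holds too.

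Let $\VV$ be the well-founded part of the quotient, as computed there. It is a model of $\sf ZF$ in which the schemes extend to all relations definable in $O$. Each of its natural numbers is $[n]$ for a unique numeral $n$.

Next we find an inner model with choice. For a mark $\xi\in O$, the fourth item of Lemma~\ref{lemAxioms} allows us to define
\[o(\xi)=\sup\{[x]+1:x\in O,\ \|x\|<\xi,\ [x]\text{ an ordinal of }\VV\}.\]
This function is nondecreasing. Call $\xi$ \emph{closed} if $o(\eta)<o(\xi)$ for all $\eta<\xi$, so that $o$ is injective on closed marks. Put $\theta_n=o(\ka(n))$. By Lemmas~\ref{lemElem} and~\ref{lemAxioms}, $\theta_n$ is a limit ordinal, and the sets of $\VV$ represented in $O_n$ are exactly those of rank below $\theta_n$. For $z\in O$, let
\[f_z=\{([x],[y]):x,y\in O,\ {\rm Gr}(z,x,y),\ [x]\text{ and }[y]\text{ are ordinals}\}.\]
Let $A$ be the class of all $(o(\gamma),o(\beta),o(s),\mu,\nu)$ such that $\gamma,\beta,s$ are closed and $(\mu,\nu)\in f_{\langle\gamma,\beta,s\rangle}$. Let $\NN$ be $L[A]$, computed in $\VV$. Then $\NN\models\ZFC$, and $\NN$ and its canonical enumeration are definable in $O$ without parameters.

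For a numeral $m$, write $z(m+r+1)=\langle z^0_m,z^1_m,z^2_m\rangle$. Using $\rm Seq$, these are definable in $O$ from $m$ and the single parameter $v$. By (M1) and Lemma~\ref{lemElem}, $f_{z^0_m}$ is the map induced by $J$ on $\theta_m$. Likewise, $\pi_m:=f_{z^2_m}$ is the map induced by $\Pi_m$ on $\theta_{m+r}$.

\begin{lemma}\label{lemPieces}
For each numeral $m$, the maps $f_{z^0_m}$ and $\pi_m$ belong to $\NN$.
\end{lemma}

\begin{proof}
Let $(h,n)$ be $(J,m)$ or $(\Pi_m,m+r)$. Then $h\colon O_{n+1}\to O$ is elementary, and the relevant code has the form $\langle\ka(n),h\ka(n),s\rangle$. If its three entries are closed, then the map in question is a section of $A$, and we are done.

If $\eta<\ka(n)$, then $\eta\in O_n$, so $o(\eta)<\theta_n$. Hence $\ka(n)$ is closed, and by elementarity so is $h\ka(n)$.

Now let $\eta<s$. The operation $F^-$ supplies $\xi<\ka(n)$ with $\eta\le h\xi$. Choose $x\in O_n$ with $[x]=o(\xi)$. By (M1), $\|hx\|<s$. Therefore
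\[o(\eta)\le o(h\xi)=[hx]<o(s),\]
and $s$ is closed.
\end{proof}

\begin{theorem}\label{theoModel}
$\NN\models\ZFC+\Ithree_r$, and every $\Sigma^0_1$ sentence that holds in $\NN$ is true.
\end{theorem}

\begin{proof}
Let $g_m\colon V^\NN_{\theta_m}\to V^\NN_{\theta_{m+1}}$ be the map induced by $J$. Each element of its domain has some index $\nu<\theta_m$ in the canonical enumeration of $\NN$, and is sent to the element with index $f_{z^0_m}(\nu)$. So $g_m\in\NN$ by Lemma~\ref{lemPieces}. The satisfaction relation of $V^\NN_{\theta_m}$ is uniformly definable in $O$ from $\ka(m)$. Also, $J$ fixes numerals and sends $\ka(m)$ to $\ka(m+1)$. Hence the following hold in $\NN$, for nonstandard formulas as well.
\begin{itemize}
\item[(a)] The $\theta_m$ are increasing limit ordinals, each $g_m\colon V_{\theta_m}\to V_{\theta_{m+1}}$ is elementary, $g_0$ is the identity, $g_m\subseteq g_{m+1}$, and $g_{m+1}(\theta_m)=\theta_{m+1}$.
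\end{itemize}

The sequence $(\theta_m,g_m,\pi_m)_{m<\omega}$, with $\omega$ in the sense of $\VV$, is definable from $v$. It is therefore a set of $\VV$. In $\VV$, define $e_0=g_r\res\theta_r$ and $e_{m+1}=g_{m+r+2}(e_m)$, so that $e_m\colon\theta_{m+r}\to\theta_{m+r+1}$. By (M1) we have $z^1_0=z^0_r$ and $Jz^1_m=z^1_{m+1}$, so induction gives $e_m=f_{z^1_m}$. Since $j_{m+1,k}\circ j_m=j_{m,k}$, (M1) also shows that ${\rm Gr}(z^1_m,x,y)$ implies $\Pi_{m+1}y=\Pi_mx$. We obtain:
\begin{itemize}
\item[(b)] Each $\pi_m$ is a strictly increasing map from $\theta_{m+r}$ to the ordinals, and $\pi_{m+1}\circ e_m=\pi_m$.
\end{itemize}

Each instance of (a) or (b) involves finitely many terms of the sequence, and all of the terms lie in one rank $V^\NN_\zeta$. In $\NN$, form the tree of finite sequences of triples from $V_\zeta$ that satisfy all applicable instances. This tree has an infinite branch in $\VV$. Thus it has no rank function in $\NN$, and so it has an infinite branch in $\NN$.

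Work in $\NN$ with such a branch, keeping the same letters. As $g_0$ is the identity, $V_{\theta_0}$ is elementary in $V_{\theta_1}$. Applying $g_2,g_3,\dots$ shows that the $V_{\theta_m}$ form an elementary chain. Hence $\bigcup_mg_m$ is an $\Ithree$ embedding with critical sequence $(\theta_m)$, and its $m$-th iterate extends $e_m$. By (b), the maps $\pi_m$ embed the relevant direct limit into the ordinals. This proves $\Ithree_r$.

By the Davis--Putnam--Robinson--Matiyasevich theorem, any $\Sigma^0_1$ sentence is provably equivalent to the solvability of a finite system of equations of the forms $x=0$, $x+1=y$, $x+y=z$ and $xy=z$. The recursion equations for $\rm Add$ and $\rm Mul$ hold in $\MM$. So by induction in $\VV$, a solution in the natural numbers of $\NN$ gives one in the numerals of $\MM$. By (M1), the system then has a solution in some $\Ob_k$, and the sentence is true.
\end{proof}

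\section{Independence}\label{secInd}

Recall that a theory is \emph{$\Sigma^0_1$-sound} if every $\Sigma^0_1$ sentence that it proves is true.

\begin{theorem}\label{theoMain}
$\ZFC+\Ithree$ proves that $\LG$ holds if and only if $\ZFC+\Ithree_{<\omega}$ is $\Sigma^0_1$-sound.
\end{theorem}

\begin{proof}
Assume $\LG$. Since $\Ithree_{r+1}$ implies $\Ithree_r$, any theorem of $\ZFC+\Ithree_{<\omega}$ follows from a single $\Ithree_r$. If that theorem is $\Sigma^0_1$, then it is true by Theorem~\ref{theoModel}.

Conversely, for each $m$, the termination of the process starting on $m$ is a $\Sigma^0_1$ sentence. By Lemma~\ref{lemLocal}, it is provable in $\ZFC+\Ithree_{<\omega}$.
\end{proof}

\begin{theorem}\label{theoInd}
Let $T$ be $\ZFC+\Ithree$ or $\ZFC+\Ithree_{<\omega}$. If $T$ is consistent, then $T$ does not prove $\LG$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theoMain}, $T+\LG$ proves the consistency of $T$. Apply G\"odel's second incompleteness theorem.
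\end{proof}

\begin{corollary}
Assume $\Itwo$, and let $T$ be as above. Then no provably total computable function of $T$ bounds the length of the Laver--Goodstein process.
\end{corollary}

\begin{proof}
Suppose that $f$ is such a bound. Let $\psi$ be the true $\Pi^0_1$ sentence saying that, for each $m$, no computed initial segment of the sequence starting on $m$ is longer than $f(m)$. By Lemma~\ref{lemUp}, $T+\psi$ proves $\LG$. Hence it proves the $\Sigma^0_1$-soundness of $T$, and so the consistency of $T+\psi$. It follows that $T$ proves $\neg\psi$. But $T$ is $\Sigma^0_1$-sound by Theorems~\ref{theoTerm} and~\ref{theoMain}.
\end{proof}

\section{Concluding remarks}

We have exhibited a statement about the periods of Laver tables that lies strictly between $\Ithree$ and $\Itwo$, in the sense that only the latter proves it. Our base theory includes $\Ithree$, and Lemma~\ref{lemCode} uses actual embeddings. It would be interesting to know whether the equivalence in Theorem~\ref{theoMain} is already provable in $\sf PA$.

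The direct limit of $\mathbb N$ under the maps $\up k$ is a computable linear order, and under $\Itwo$ it is a well-order. We conjecture that its order type is the proof-theoretic ordinal of $\ZFC+\Ithree_{<\omega}$, but have not proved this.

Finally, Section~\ref{secWalk} uses little about the embeddings beyond \eqref{eqApp} and Lemma~\ref{lemLink}. One may ask whether algebras with more generators give Goodstein principles that are independent of $\Itwo$, or of the still stronger axioms $\sf I1$ and $\sf I0$.

\begin{thebibliography}{99}

\bibitem{ABGL} J.~P. Aguilera, J.~Bagaria, G.~Goldberg and P.~L\"ucke. Large cardinals beyond HOD. Preprint, 2025.

\bibitem{AI} J.~P. Aguilera and M.~Iannella. Non-dyadic Laver algebras. arXiv:2610.06106.

\bibitem{AD} A.~Andretta and V.~Dimonte. The iterability hierarchy above I3. \emph{Arch. Math. Logic} 58, 2019.

\bibitem{Coquand} T.~Coquand. A semantics of evidence for classical arithmetic. \emph{J. Symbolic Logic} 60, 1995.

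\bibitem{Dehornoy} P.~Dehornoy. Elementary embeddings and algebra. In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem{Dougherty} R.~Dougherty. Critical points in an algebra of elementary embeddings. \emph{Ann. Pure Appl. Logic} 65, 1993.

\bibitem{DJ} R.~Dougherty and T.~Jech. Finite left-distributive algebras and embedding algebras. \emph{Adv. Math.} 130, 1997.

\bibitem{FWwalk} D.~Fern\'andez-Duque and A.~Weiermann. A walk with Goodstein. arXiv:2004.09110.

\bibitem{FW} D.~Fern\'andez-Duque and A.~Weiermann. Fast Goodstein walks. arXiv:2111.15328.

\bibitem{Friedman73} H.~Friedman. The consistency of classical set theory relative to a set theory with intuitionistic logic. \emph{J. Symbolic Logic} 38, 1973.

\bibitem{Friedman98} H.~Friedman. Finite functions and the necessary use of large cardinals. \emph{Ann. of Math.} 148, 1998.

\bibitem{Goodstein} R.~L. Goodstein. On the restricted ordinal theorem. \emph{J. Symbolic Logic} 9, 1944.

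\bibitem{Kanamori} A.~Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{KP} L.~Kirby and J.~Paris. Accessible independence results for Peano arithmetic. \emph{Bull. London Math. Soc.} 14, 1982.

\bibitem{Laver} R.~Laver. On the algebra of elementary embeddings of a rank into itself. \emph{Adv. Math.} 110, 1995.

\bibitem{Qi} R.~Qi. Notes on Laver tables. arXiv:2501.06733.

\bibitem{Reinhardt} W.~N. Reinhardt. Remarks on reflection principles, large cardinals, and elementary embeddings. In \emph{Axiomatic Set Theory, Part II}. Amer. Math. Soc., 1974.

\bibitem{FOM} J.~Shipman and T.~Y. Chow. Large cardinals and finite combinatorics. Postings to the FOM mailing list, June 2007.

\bibitem{Solovay} R.~M. Solovay. Strongly compact cardinals and the GCH. In \emph{Proceedings of the Tarski Symposium}. Amer. Math. Soc., 1974.

\end{thebibliography}

\end{document}
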